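\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\curlop}{\nabla\times}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\numberwithin{equation}{section}

\begin{document}
\title[The critical curl-curl problem at every frequency]{The Brezis-Nirenberg problem for the curl-curl operator: infinitely many solutions at every frequency}
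\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical problem
\[
\curlop(\curlop E)+\lambda E=|E|^4E\quad\text{in }\Om,\qquad \nu\times E=0\quad\text{on }\pa\Om,
\]
where $\Om\subset\R^3$ is a bounded domain of revolution. When $\Om$ meets its axis, the known general results give finitely many solutions, and only if $-\lambda$ lies close enough below an eigenvalue of the curl-curl operator. We prove that if $\pa\Om$ is of class $\mathcal C^1$, then for every $\lambda<0$ there are a cylindrically symmetric ground state and infinitely many cylindrically symmetric solutions, with unbounded energy. Eigenvalues are not excluded, and for such solutions the range $\lambda<0$ is optimal. For each large $n$ we find a solution made of $n$ rings of radius of order $n^{-3}$ and of alternating orientation, spread along the axis.
\end{abstract}

\maketitle

{\bf MSC 2020:} Primary: 35Q60; Secondary: 35B33, 35J20, 35B44.

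{\bf Key words:} time-harmonic Maxwell equations, Brezis-Nirenberg problem, critical exponent, ground state, infinitely many solutions, Lyapunov-Schmidt reduction.

\section{Introduction}

Consider a cavity $\Om\subset\R^3$ with perfectly conducting walls, filled with an isotropic medium having a focusing quintic response. The profile $E:\Om\to\R^3$ of a time-harmonic electric field in the cavity satisfies
\begin{equation}\label{eq:main}
\curlop(\curlop E)+\lambda E=|E|^4E\quad\text{in }\Om,\qquad \nu\times E=0\quad\text{on }\pa\Om.
\end{equation}
Here $\nu$ is the outer normal and $-\lambda$ is proportional to the square of the frequency. The nonlinearity has critical Sobolev growth, so \eqref{eq:main} is the counterpart for Maxwell's equations of the problem of Brezis and Nirenberg \cite{BN}.

Subcritical nonlinearities were treated by Bartsch and Mederski \cite{BM1,BM2}, who obtained a ground state and infinitely many solutions for all $\lambda\le0$. The critical problem was first studied by Mederski \cite{M}. In a domain of revolution he found solutions of the form
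\begin{equation}\label{eq:sym}
E(x)=u(r,x_3)\,(-x_2,x_1,0),\qquad r=\sqrt{x_1^2+x_2^2},
\end{equation}
provided that an interval of a certain fixed length to the right of $-\lambda$ contains an eigenvalue. The number of pairs of solutions obtained is the number of eigenvalues in that interval. Mederski and Szulkin \cite[Theorem 1.4]{MS} proved a theorem of the same type without symmetry, in convex and in $\mathcal C^{1,1}$ domains. The constant which determines the length of their interval has recently been examined by Liu, Wang, Wang and Yang \cite{LWWY}. These theorems give finitely many solutions, and even in a ball their sufficient conditions fail for small $|\lambda|$. To our knowledge, infinitely many solutions of \eqref{eq:main} were available only when the geometry reduces the problem to a compact planar one, as for a solid torus or a right cylinder.

The aim of this paper is to remove, in domains of revolution, both the restriction on $\lambda<0$ and the bound on the number of solutions.

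The obstacle pointed out in \cite{M} is the lack of information on solutions of the limiting problem
\begin{equation}\label{eq:limit}
\curlop(\curlop E)=|E|^4E\quad\text{in }\R^3.
\end{equation}
A least energy solution in the class \eqref{eq:sym} exists \cite{EL,GMS}, but no formula for it is known. We need only its decay and its nondegeneracy. Both follow by passing to the hyperbolic plane, as was done for Hardy-Sobolev-Maz'ya equations by Mancini and Sandeep \cite{MaS}; see also Ganguly and Sandeep \cite{GS}, and Mederski \cite{M26} for the $3/2$-curl equation. We also regard $u$ in \eqref{eq:sym} as a function on $\R^5$, a device from the theory of vortex rings \cite{Ni}.

If $-\lambda$ is not an eigenvalue, the test function argument of \cite{BN} and of Capozzi, Fortunato and Palmieri \cite{CFP} then yields a symmetric ground state. At an eigenvalue, a bubble of size $\eps$ gains energy of order $\eps^2$ but may lose $\eps^{9/5}$ through its interaction with the eigenspace. We overcome this by moving the bubble towards the boundary at a suitable rate.

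Multiplicity is the main issue, and the two classical scalar methods do not apply. The compactness theorem of Devillanova and Solimini \cite{DS} requires dimension at least seven. The odd reflections in angular sectors used by Fortunato and Jannelli \cite{FJ} destroy the form \eqref{eq:sym}. Instead we use the number of bubbles as a large parameter, an idea of Wei and Yan \cite{WY}. In their construction the bubbles sit at the vertices of a regular polygon, and symmetry leaves a fixed number of unknowns. Here all bubbles must lie on the axis, so $n$ sizes and $n$ positions have to be found, with estimates uniform in $n$. We give the bubbles alternating signs. After reflection in the two ends of the axis they form a periodic chain, and we invert the Hessian of its energy by Fourier analysis. A fixed number of aligned bubbles of alternating signs appears, in scalar problems with a small parameter, in \cite{BDP,PRV}. Long chains of spikes on a segment appear in a singularly perturbed Neumann problem in \cite{AMW}.

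Section \ref{sec:results} contains the statements. In Section \ref{sec:chain} we solve the finite-dimensional problem for the chain. Section \ref{sec:ground} treats the limiting problem and ground states, and in Section \ref{sec:bound} we construct the solutions of large energy.

\section{Statement of results}\label{sec:results}

From now on $\Om\subset\R^3$ is a bounded Lipschitz domain, invariant under $G=\mathcal O(2)\times\{1\}$. We write $|\cdot|_q$ for the $L^q$-norm. Let $X=W^6_0(\mathrm{curl};\Om)$ be the completion of $\mathcal C_0^\infty(\Om,\R^3)$ in the norm $(|E|_6^2+|\curlop E|_2^2)^{1/2}$. By a solution of \eqref{eq:main} we mean a critical point in $X$ of
\[
J_\lambda(E)=\frac12\int_\Om|\curlop E|^2\,dx+\frac\lambda2\int_\Om|E|^2\,dx-\frac16\int_\Om|E|^6\,dx .
\]
Let $X^{cyl}\subset X$ consist of the fields \eqref{eq:sym}, and let $0<\lambda_1^{cyl}\le\lambda_2^{cyl}\le\dots$ be the eigenvalues of the curl-curl operator in $X^{cyl}$. For $\lambda\le0$ let $\widetilde X$ be the sum of the eigenspaces with $\lambda_k^{cyl}\le-\lambda$. Following \cite{M}, put
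\[
\cN^{cyl}_\lambda=\big\{E\in X^{cyl}\setminus\widetilde X:\ J_\lambda'(E)|_{\R E\oplus\widetilde X}=0\big\},\qquad c_\lambda^{cyl}=\inf_{\cN_\lambda^{cyl}}J_\lambda .
\]
All nontrivial solutions in $X^{cyl}$ lie in $\cN_\lambda^{cyl}$. Those at the level $c_\lambda^{cyl}$ are called {\em symmetric ground states}.

Let $\cU$ be the least energy solution of \eqref{eq:limit} of the form \eqref{eq:sym} given by Lemma \ref{lem:U} below, and set
\[
c_\infty=\frac13\int_{\R^3}|\cU|^6\,dx,\qquad \cU_{\eps,\xi}(x)=\eps^{-1/2}\,\cU\Big(\frac{x-\xi e_3}{\eps}\Big)\quad(\eps>0,\ \xi\in\R).
\]
A point $P\in\pa\Om$ on the $x_3$-axis is called a {\em pole}. It is {\em regular} if $\pa\Om$ has a horizontal tangent plane there, that is,
\[
x_3-P_3=o(|x-P|)\quad\text{as }x\to P,\ x\in\pa\Om .
\]

\begin{Th}\label{th:ground}
Suppose that $\Om$ meets the axis, $\lambda<0$, and one of the following holds:
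\begin{itemize}
\item[a)] $-\lambda\ne\lambda_k^{cyl}$ for all $k$;
\item[b)] $\Om$ is convex or has a regular pole.
\end{itemize}
Then $0<c_\lambda^{cyl}<c_0^{cyl}=c_\infty$, and \eqref{eq:main} has a symmetric ground state.
\end{Th}

Theorem 2.3 b) of \cite{M} leaves open the possibility that $c_\lambda^{cyl}$ is not attained on a whole interval of negative $\lambda$. By Theorem \ref{th:ground} a) this does not happen.

For the main result we assume:
\begin{itemize}
\item[(P)] The intersection of $\Om$ with the axis has a component whose two endpoints are regular poles.
\end{itemize}

\begin{Th}\label{th:main}
Assume (P) and let $\lambda<0$. Then for every sufficiently large integer $n$, problem \eqref{eq:main} has a solution $E_n\in X^{cyl}$, and
\[
J_\lambda(E_n)=n\,c_\infty+o(1)\quad\text{as }n\to\infty .
\]
Moreover, there are numbers $\eps_i>0$ and $\xi_1<\dots<\xi_n$, depending on $n$, such that
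\[
\Big|\curlop\Big(E_n-\sum_{i=1}^n(-1)^i\,\cU_{\eps_i,\xi_i}\Big)\Big|_{L^2(\R^3)}=O(n^{-2}),\qquad \eps_i\asymp n^{-3},\qquad \xi_{i+1}-\xi_i\asymp n^{-1}.
\]
\end{Th}

Here $E_n$ is extended by zero, and $\asymp$ means that the ratio lies between two positive constants independent of $i$ and $n$.

\begin{Cor}\label{cor}
If $\pa\Om$ is of class $\mathcal C^1$, then for every $\lambda<0$ problem \eqref{eq:main} has a symmetric ground state and a sequence of solutions $E_n\in X^{cyl}$ with $J_\lambda(E_n)\to\infty$.
\end{Cor}

\begin{Rem}
a) The range $\lambda<0$ is optimal for solutions in $X^{cyl}$. Let $\Om$ be smooth and strictly star-shaped about $0$, for instance a ball. A solution $E\in X^{cyl}$ is divergence-free and lies in $H_0^1(\Om,\R^3)$; see Section \ref{sec:ground}. Thus $-\Delta E+\lambda E=|E|^4E$, the field is smooth by the Brezis-Kato argument, and the classical Pohozaev identity reads
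\[
\frac12\int_{\pa\Om}|\pa_\nu E|^2\,x\cdot\nu\,dS=-\lambda|E|_2^2 .
\]
Hence $E=0$ if $\lambda>0$, and by unique continuation also if $\lambda=0$.

b) Nonlinearities $|E|^{p-2}E$ with $2<p<6$ are also admitted in \cite{M}. For them $X^{cyl}\subset H_0^1(\Om,\R^3)$ embeds compactly in $L^p$, so $p=6$ is the only critical case in this class.

c) We make no claim about domains without symmetry, nor that symmetric ground states have least energy in all of $X$. We do not know whether (P) can be dropped.
\end{Rem}

\section{Critical points of alternating chains}\label{sec:chain}

Below $C,c>0$ denote constants independent of $n$. Put $\delta(t)=\min\{t,1-t\}$. Let $N\subset L^2(0,1)\cap\mathcal C^2(0,1)$ be a fixed finite-dimensional space, possibly $\{0\}$, such that
\begin{itemize}
\item[(N)] $|z^{(l)}(t)|\le C|z|_{L^2(0,1)}\,\delta(t)^{3/4-l}$ for $z\in N$, $t\in(0,1)$ and $l=0,1,2$.
\end{itemize}
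In particular, the functions in $N$ are uniformly continuous and of bounded variation. This space will account for the case in which $-\lambda$ is an eigenvalue.

Let $\cP_n=\R^n\times\R^n\times N$. Given $\zeta=(a,\sigma,z)\in\cP_n$, extend $a$ and $\sigma$ to $2n$-periodic sequences on $\Z$ by $a_{1-j}=a_j$ and $\sigma_{1-j}=-\sigma_j$. For $j\in\Z$ set
\[
s_j=(-1)^j,\qquad p_j=1+a_j,\qquad \xi_j=\frac{j-\frac12+\sigma_j}{n},\qquad b_j=\sigma_{j+1}-\sigma_j .
\]
Then $\xi_{1-j}=-\xi_j$ and $\xi_{2n+1-j}=2-\xi_j$. We identify $\cP_n$ with its dual by means of the Euclidean norm
\[
|\zeta|^2=\frac12\sum_{j=1}^{2n}(a_j^2+b_j^2)+\int_0^1z^2\,dt,
\]
and we put $\cB_n=\{|\zeta|\le1/10\}$. Let $m_i=\min\{i,n+1-i\}$ for $1\le i\le n$. Since $\sigma_1=b_0/2$ and $\sigma_n=-b_n/2$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:coord}
|a_i|\le|\zeta|,\qquad|\sigma_i|\le C\sqrt{m_i}\,|\zeta| .
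\end{equation}
On $\cB_n$ we have $|b_j|\le1/5$. Hence $\xi_{j+1}-\xi_j\asymp1/n$ and $\delta_i:=\delta(\xi_i)\asymp m_i/n$.

Let $\beta=\sum_{m\ge1}(-1)^{m+1}m^{-3}$. The energy of the chain is the function $F=F_0-F_1$ on $\cB_n$, where
\begin{align*}
F_0(a,\sigma)&=\frac12\sum_{j=1}^{2n}\Big(\sum_{m\ge1}\frac{(-1)^{m+1}p_jp_{j+m}}{(m+\sigma_{j+m}-\sigma_j)^3}-\frac32\beta p_j^{4/3}\Big),\\
F_1(\zeta)&=n^{-1/2}\sum_{i=1}^ns_ip_iz(\xi_i).
\end{align*}
Its derivatives are expressed through the field acting on the $i$-th point,
\begin{equation}\label{eq:g}
g_i(t)=n^{-3}\sum_{j\in\Z\setminus\{i\}}\frac{s_jp_j}{|t-\xi_j|^3}+n^{-1/2}z(t).
\end{equation}
Indeed, the indices $i$ and $2n+1-i$ contribute equally to the derivatives of $F_0$, and we obtain
\begin{equation}\label{eq:dF}
\begin{gathered}
\pa_{a_i}F=-s_ig_i(\xi_i)-2\beta p_i^{1/3},\qquad \pa_{\sigma_i}F=-n^{-1}s_ip_i\,\pa_tg_i(\xi_i),\\
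\pa_zF(\hat z)=-n^{-1/2}\sum_{i=1}^ns_ip_i\hat z(\xi_i)\quad\text{for }\hat z\in N.
\end{gathered}
\end{equation}
In particular $F_0'(0)=0$. Let $M=F_0''(0)$.

\begin{Lem}\label{lem:M}
a) $|F_0'(v)-Mv|\le C|v|^2$ for $v=(a,\sigma)$ with $|v|\le1/10$.

b) $M$ is invertible and $\|M^{-1}\|\le C$.

c) There is $\mu\ne0$, independent of $n$, such that for $v=(a,0)$
\[
|Mv-\mu v|^2\le C\sum_{j=1}^{2n}(a_j+a_{j+1})^2 .
\]
\end{Lem}

\begin{proof}
a) The term of $F_0$ with indices $(j,m)$ is $\pm m^{-3}(1+a_j)(1+a_{j+m})(1+\bar b_{j,m})^{-3}$, where $\bar b_{j,m}$ is the mean of $b_j,\dots,b_{j+m-1}$. We have $|\bar b_{j,m}|\le1/5$ and $\sum_j\bar b_{j,m}^2\le\sum_jb_j^2$. So the trilinear form $F_0'''(v)$ is bounded uniformly in $n$, which gives a).

b) The quadratic part of $F_0$ at $0$ is
\[
\frac12\sum_{j=1}^{2n}\Big[\sum_{m\ge1}(-1)^{m+1}\Big(\frac{a_ja_{j+m}}{m^3}-\frac{3(a_j+a_{j+m})(\sigma_{j+m}-\sigma_j)}{m^4}+\frac{6(\sigma_{j+m}-\sigma_j)^2}{m^5}\Big)-\frac\beta3a_j^2\Big].
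\]
With $\theta=\pi k/n$, an orthogonal basis of $\R^n\times\R^n$ is formed by the vectors
\[
a_j=\cos\big((j-\tfrac12)\theta\big),\ \sigma=0\quad(0\le k<n);\qquad
a=0,\ \sigma_j=\frac{\sin((j-\frac12)\theta)}{2\sin(\theta/2)}\quad(0<k\le n).
\]
For these sequences $b_j=\cos j\theta$, and
\begin{align*}
a_j+a_{j+m}&=2\cos(m\theta/2)\cos\big((j+\tfrac{m-1}2)\theta\big),\\
\sigma_{j+m}-\sigma_j&=\frac{\sin(m\theta/2)}{\sin(\theta/2)}\cos\big((j+\tfrac{m-1}2)\theta\big).
\end{align*}
Hence $\frac12M$ is block diagonal in the normalized basis. For $0<k<n$ the block is the symmetric $2\times2$ matrix with entries
\begin{align*}
M_{11}(\theta)&=\sum_{m\ge1}\frac{(-1)^{m+1}\cos m\theta}{m^3}-\frac\beta3,\\
M_{12}(\theta)&=-3\cos\frac\theta2\,\sum_{m\ge1}\frac{(-1)^{m+1}\sin m\theta}{m^4\sin\theta},\\
M_{22}(\theta)&=6\sum_{m\ge1}\frac{(-1)^{m+1}\sin^2(m\theta/2)}{m^5\sin^2(\theta/2)} .
\end{align*}
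For $k=0$ and $k=n$ the blocks are the numbers $M_{11}(0)=2\beta/3$ and $M_{22}(\pi)$.

Since $|\sin m\theta|\le m|\sin\theta|$, all entries are bounded. We use $\sum_{m\ge3}m^{-3}<0.08$ and $\beta>0.9$, and write $x=\cos\theta$. Then
\begin{align*}
M_{11}&\le x-\tfrac18(2x^2-1)+0.08-0.3\le\tfrac38(1+x)-0.09,\\
M_{12}^2&\ge\tfrac92(1+x)(1-0.21)^2\ge2.8\,(1+x),\\
4&\le M_{22}\le7 .
\end{align*}
In the first line we used $\frac38(1+x)-x+\frac14x^2=\frac18(3-2x)(1-x)\ge0$. Therefore
\[
M_{11}M_{22}-M_{12}^2\le\big(\tfrac{21}8-2.8\big)(1+x)-0.36\le-0.36,
\]
and the inverses of all blocks are uniformly bounded.

c) Take $\mu=2M_{11}(\pi)<0$. On $[0,\pi]$ we have $|M_{11}(\theta)-M_{11}(\pi)|+|M_{12}(\theta)|\le C\cos(\theta/2)$. For the basis vectors, $a_j+a_{j+1}=2\cos(\theta/2)\cos j\theta$. Now c) follows from Parseval's identity.
\end{proof}

\begin{Th}\label{th:zero}
Let $\Phi_n:\cB_n\to\cP_n$ be continuous maps with $\sup_{\cB_n}|\Phi_n-F'|\to0$ as $n\to\infty$. Then $\Phi_n$ has a zero for every large $n$.
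\end{Th}

\begin{proof}
Let $\xi_i^0=(i-\frac12)/n$ and define $T:N\to\R^n\times\R^n$ by $Tz=\big((n^{-1/2}s_iz(\xi_i^0))_{i=1}^n,0\big)$. Put
\[
\cM(v,z)=(Mv-Tz,\,-T^*v).
\]
Convergence of Riemann sums gives $T^*T=\mathrm{Id}+o(1)$. Since $z$ has bounded variation, Lemma \ref{lem:M} c) gives $|MTz-\mu Tz|\le Cn^{-1/2}|z|$. Hence $T^*M^{-1}T=\mu^{-1}\mathrm{Id}+o(1)$. Up to sign, this is the Schur complement of $M$ in $\cM$. So $\cM$ is invertible and $\|\cM^{-1}\|\le C_1$ for large $n$.

Next let $\zeta=(v,z)\in\cB_n$ and $\hat\zeta=(\hat v,\hat z)=(\hat a,\hat\sigma,\hat z)$ with $|\hat\zeta|\le1$. Writing $y_i=\hat\sigma_iz'(\xi_i)$, we have
\[
F_1'(\zeta)\hat\zeta=n^{-1/2}\sum_{i=1}^ns_i\big(\hat a_iz(\xi_i)+a_i\hat z(\xi_i)\big)+n^{-1/2}\sum_{i=1}^ns_i\hat z(\xi_i)+n^{-3/2}\sum_{i=1}^ns_i(1+a_i)y_i .
\]
By \eqref{eq:coord}, $|\xi_i-\xi_i^0|\le Cn^{-1/2}$, so the first term is $\langle Tz,\hat v\rangle+\langle v,T\hat z\rangle+o(1)$. The second is $O(n^{-1/2})$, because the signs alternate and $\hat z$ has bounded variation. By (N) and \eqref{eq:coord},
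\[
|y_i|\le Cn^{1/2},\qquad|y_{i+1}-y_i|\le Cn^{1/4}+C\sqrt{m_i}\,n^{-1}(n/m_i)^{5/4}\le Cn^{1/4}.
\]
Thus $|\sum s_iy_i|\le Cn^{5/4}$ and $\sum|a_iy_i|\le Cn$, and the third term is $O(n^{-1/4})$. Together with Lemma \ref{lem:M} a), this gives
\[
|\Phi_n(\zeta)-\cM\zeta|\le C_2|\zeta|^2+o(1)\quad\text{uniformly on }\cB_n .
\]
Fix $\rho_0\in(0,1/10]$ with $C_1C_2\rho_0\le1/2$. For large $n$ the map $\zeta\mapsto\zeta-\cM^{-1}\Phi_n(\zeta)$ sends the ball $\{|\zeta|\le\rho_0\}$ into itself. By Brouwer's theorem it has a fixed point.
\end{proof}

\section{Problem \eqref{eq:main} and ground states}\label{sec:ground}

\subsection{Reduction to a scalar problem}
A field has the form \eqref{eq:sym} if and only if $E(gx)=(\det g)\,gE(x)$ for all $g\in G$. This action of $G$ preserves $J_\lambda$, the norm of $X$ and $\mathcal C_0^\infty(\Om,\R^3)$. Averaging over $G$ shows that critical points of $J_\lambda|_{X^{cyl}}$ are solutions of \eqref{eq:main}, and that smooth compactly supported fields are dense in $X^{cyl}$. Such fields are divergence-free, so $|\curlop E|_2=|\nabla E|_2$. Thus $X^{cyl}\subset H_0^1(\Om,\R^3)$.

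Write $y=(y',t)\in\R^4\times\R$ and $r=|y'|$. We identify $\xi\in\R$ with $(0,\xi)\in\R^5$. Let
\[
D=\{y\in\R^5:(r,0,t)\in\Om\},
\]
a bounded domain. Let $\cD$ be the space of functions in $\cD^{1,2}(\R^5)$ which depend only on $(r,t)$, with scalar product $\langle u,v\rangle=\int\nabla u\cdot\nabla v\,dy$ and norm $\|\cdot\|$. Put $H=\cD\cap H_0^1(D)$. For a smooth compactly supported field \eqref{eq:sym} one has $r|\curlop E|^2=r^3|\nabla u|^2+\pa_r(2r^2u^2)$. Therefore
\[
\pi\int|\curlop E|^2dx=\|u\|^2,\qquad\pi\int|E|^2dx=\int u^2dy,\qquad\pi\int|E|^6dx=\int r^4u^6dy=:[u]^6 .
\]
So $E\mapsto u$ is an isomorphism of $X^{cyl}$ onto $H$. With $\kappa=-\lambda$ we have
\[
\pi J_\lambda(E)=I(u):=\frac12Q(u)-\frac16[u]^6,\qquad Q(u)=\|u\|^2-\kappa|u|_2^2,
\]
and we have to solve
\begin{equation}\label{eq:scalar}
-\Delta u-\kappa u=r^4u^5,\qquad u\in H.
\end{equation}
The Sobolev inequality in $\R^3$, the Hardy inequality in $\R^4$ and H\"older's inequality give, for $u\in\cD$,
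\begin{equation}\label{eq:ineq}
[u]\le C\|u\|,\qquad|u/r|_2\le\|u\|,\qquad\int r^{-1/2}|u|^3dy\le|u/r|_2^{3/2}[u]^{3/2}\le C\|u\|^3 .
\end{equation}
Functions act on $H$ by integration, and $\|\cdot\|_*$ denotes the norm of $H^*$. By \eqref{eq:ineq},
\begin{equation}\label{eq:dual}
\|f\|_*\le|rf|_2 .
\end{equation}

\subsection{The limiting problem}
The following lemma is essentially known from \cite{MaS,GS}. We include a proof for the case at hand. Its last step follows the oscillation argument of \cite{K,CGNT}.

\begin{Lem}\label{lem:U}
The infimum of $\|u\|/[u]$ over $\cD\setminus\{0\}$ is attained by a smooth positive solution $U$ of $-\Delta U=r^4U^5$ which is even in $t$ and has the following properties.

a) With $\alpha=U(0)>0$, one has $\nabla^l\big(U-\alpha|y|^{-3}\big)=O(|y|^{-5-l})$ as $|y|\to\infty$, for every $l\geq0$.

b) The kernel of $-\Delta-5r^4U^4$ in $\cD$ is spanned by $\frac32U+y\cdot\nabla U$ and $\pa_tU$.
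\end{Lem}

\begin{proof}
Let $\mathbb H^2=\{(r,t):r>0\}$ with the metric $r^{-2}(dr^2+dt^2)$. Functions vanishing near the axis are dense in $\cD$. The substitution $w=r^{3/2}u$ identifies $\cD$ with $H^1(\mathbb H^2)$, and
\[
\|u\|^2=2\pi^2\int_{\mathbb H^2}\Big(|\nabla w|^2+\frac34w^2\Big),\qquad[u]^6=2\pi^2\int_{\mathbb H^2}w^6 .
\]
By symmetrization and the compact embedding of radial $H^1$-functions into $L^6(\mathbb H^2)$, there is a positive minimizer $w$ which is a non-increasing function of the distance $\rho$ from $(1,0)$; see \cite{MaS}. Here $\cosh\rho=(1+|y|^2)/(2r)$. After multiplication by a constant,
\[
w''+\coth\rho\;w'+f(w)=0,\qquad f(w)=w^5-\tfrac34w .
\]
Since $w\in L^2$ is monotone, $w=O(e^{-\rho/2})$. So $w$ solves a linear equation whose coefficients converge exponentially, and the limiting equation has characteristic exponents $\frac12$ and $-\frac32$. Hence $w,w',w''=O(e^{-3\rho/2})$.

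a) It follows that $U=r^{-3/2}w$ is a bounded weak solution in $\R^5$. It is therefore smooth, and positive by the maximum principle. The formula for $\cosh\rho$ shows that $U(-y)=U(y)$ and $U(y)=|y|^{-3}U(y/|y|^2)$. Taylor expansion at $0$ gives a).

b) On the $m$-th angular mode about $(1,0)$, the linearized operator is
\[
A_m=-\pa_\rho^2-\coth\rho\,\pa_\rho+m^2\sinh^{-2}\rho-f'(w).
\]
We have $A_1w'=0$ and $w'\le0$. So $w'<0$ for $\rho>0$, and $0$ is the lowest eigenvalue of $A_1$ and is simple. Consequently $A_m$ has no kernel for $m\ge2$. The two functions in b) are independent elements of the kernel, so it remains to show that $A_0$ has no kernel.

Suppose that $A_0\psi=0$ with $0\ne\psi\in H^1(\mathbb H^2)$. As above, $\psi,\psi'=O(e^{-3\rho/2})$. Since $w$ is a minimizer, $A_0$ has exactly one negative eigenvalue. By Sturm's theorem $\psi$ changes sign exactly once, say at $\rho_1$. A computation gives
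\[
A_0w=-4w^5,\qquad A_0(\sinh\rho\;w')=2\cosh\rho\,f(w)=2\Theta w^5,
\]
where $\Theta=\cosh\rho\,(1-\frac34w^{-4})$. Testing with $\psi$, which the decay permits, we get
\[
\int_{\mathbb H^2}\big(\Theta-\Theta(\rho_1)\big)w^5\psi=0 .
\]
This is a contradiction if $\Theta$ is strictly decreasing. Now $w^5\Theta'=\sinh\rho\,f(w)+3\cosh\rho\;w'$, which is negative where $f(w)\le0$. If $f(w(\rho))>0$, then $f(w)\ge f(w(\rho))$ on $(0,\rho)$, and so
\[
-\sinh\rho\;w'(\rho)=\int_0^\rho f(w(s))\sinh s\,ds\ge(\cosh\rho-1)f(w(\rho)).
\]
In this case $w^5\Theta'\le\sinh\rho\,f(w)\big(1-\frac{3\cosh\rho}{1+\cosh\rho}\big)<0$ as well.
\end{proof}

We set $\cU=U(r,x_3)(-x_2,x_1,0)$ and $U_{\eps,\xi}(y)=\eps^{-3/2}U((y-\xi)/\eps)$. The latter function corresponds to $\cU_{\eps,\xi}$. The constants
\[
K_0=\|U\|^2=[U]^6=3\pi c_\infty,\qquad K_1=\int r^4U^5dy,\qquad K_2=\int U^2dy
\]
are finite, and $\|u\|^2\ge K_0^{2/3}[u]^2$ on $\cD$.

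\subsection{Eigenfunctions near a pole and proof of Theorem \ref{th:ground}}

\begin{Lem}\label{lem:pole}
Let $0$ be a pole, and suppose that it is regular or that $\Om$ is convex. Replacing $t$ by $-t$ if necessary, we have $B(\xi,c\xi)\subset D$ and $-\xi\notin\overline D$ for all small $\xi>0$. Every eigenfunction $v\in H$ of $-\Delta$ satisfies $|v(y)|\le C|y|^{3/4}$.
\end{Lem}

\begin{proof}
Suppose that the pole is regular and let $\gamma>0$ be small. Near $0$, the cones $\{\pm x_3>\gamma|x|\}$ do not meet $\pa\Om$. Both $\Om$ and its exterior have positive lower density at $0$, so one cone lies in $\Om$ and the other in the exterior. If $\Om$ is convex, then it contains the projections of its points onto the axis. So it lies on one side of $\{x_3=0\}$, and it contains a truncated cone around the axis with vertex $0$. This proves the first claim. In both cases $D\cap B(0,\rho_1)\subset\{t\ge-\gamma|y|\}$ for $\gamma=1/100$ and some $\rho_1>0$.

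On this set the function $h=t+2\gamma|y|$ satisfies $\gamma|y|\le h\le(1+2\gamma)|y|$, and
\[
-\Delta h^{3/4}=\tfrac34h^{-5/4}\big(\tfrac14|\nabla h|^2-h\Delta h\big)\ge\tfrac34h^{-5/4}\big(\tfrac14(1-2\gamma)^2-8\gamma(1+2\gamma)\big)\ge c .
\]
Since $v$ and $\Delta v$ are bounded \cite[Theorem 8.15]{GT}, the maximum principle gives $|v|\le Ch^{3/4}$ in $D\cap B(0,\rho_1)$.
\end{proof}

Fix a radial function $\eta\in\mathcal C_0^\infty(B(0,1))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,1/2)$.

\begin{proof}[Proof of Theorem \ref{th:ground}]
Let $\widetilde H\subset H$ correspond to $\widetilde X$, and put $c_*=\pi c_\lambda^{cyl}$. We use two facts about the Nehari-Pankov manifold; see \cite[Proposition 3.1 and the proof of Theorem 3.2]{M}, which follow \cite{SW}. First,
\[
0<c_*=\inf_{\vp\in H\setminus\widetilde H}\ \max_{s\ge0,\ v\in\widetilde H}I(s\vp+v).
\]
Second, there is a sequence $(u_k)\subset H$ with $I(u_k)\to c_*$, $I'(u_k)\to0$ and $Q(u_k)=[u_k]^6$. In the symmetric class these facts require only that $X^{cyl}$ embed continuously in $L^6$ and compactly in $L^2$, which holds here.

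{\em Step 1. If $c_*<K_0/3$, then $c_*$ is attained by a critical point.}
We have $[u_k]^6\to3c_*$ and $|u_k|_2\le C[u_k]$, so $(u_k)$ is bounded. A subsequence converges to some $u$ weakly, in $L^2$ and a.e., and then $I'(u)=0$. If $u=0$, then $\|u_k\|^2\to3c_*$. This gives $3c_*\ge K_0^{2/3}(3c_*)^{1/3}$, a contradiction. So $u\ne0$, and $c_*\le I(u)=\frac13[u]^6\le c_*$ by Fatou's lemma.

{\em Step 2. Test functions.}
Let $B(\xi,\ell)\subset D$, let $\eps/\ell$ be small, and put $\vp=\eta((\cdot-\xi)/\ell)\,U_{\eps,\xi}$. By Lemma \ref{lem:U} a),
\begin{gather*}
\|\vp\|^2=K_0+O((\eps/\ell)^3),\qquad[\vp]^6=K_0+O((\eps/\ell)^9),\\
|\vp|_2^2\ge c\eps^2,\qquad\int(\vp+r^4\vp^5)\,dy\le C\eps^{3/2}.
\end{gather*}
The first line shows that $c_0^{cyl}=c_\infty$. Moreover $Q(\vp)>0$, so $\vp\notin\widetilde H$, and
\[
\max_{s\ge0}I(s\vp)\le K_0/3+C(\eps/\ell)^3-c\eps^2 .
\]
Let $\varkappa=\sup\{|v(y)|:y\in B(\xi,\ell),\ v\in\widetilde H,\ \|v\|\le1\}$, so that $\varkappa\le C$. The space $\widetilde H$ is finite-dimensional and invariant under $\Delta$. Using $(a+b)^6\ge a^6+6a^5b+cb^6$, we get for $v\in\widetilde H$
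\begin{align}
I(s\vp+v)&\le I(s\vp)+C(s+s^5)\varkappa\eps^{3/2}\|v\|+\tfrac12Q(v)-c\|v\|^6\label{eq:t1}\\
&\le I(s\vp)+C(1+s^6)(\varkappa\eps^{3/2})^{6/5}.\label{eq:t2}
\end{align}
By \eqref{eq:t2}, only $s$ in a fixed bounded interval need be considered.

In case a) we have $Q(v)\le-c\|v\|^2$ on $\widetilde H$. With $\xi$ and $\ell$ fixed, \eqref{eq:t1} gives $c_*\le K_0/3+C\eps^3-c\eps^2$. This is less than $K_0/3$ for small $\eps$.

In case b) we use Lemma \ref{lem:pole}, taking $\xi>0$ small, $\ell=c\xi$ and $\eps=\ell^4$. Then $\varkappa\le C\ell^{3/4}$, and \eqref{eq:t2} gives
\[
c_*\le K_0/3+C\ell^9+C\ell^{81/10}-c\ell^8<K_0/3 .\qedhere
\]
\end{proof}

\section{Bound states and proof of Theorem \ref{th:main}}\label{sec:bound}

Translations along the axis and the dilations $E\mapsto\rho^{1/2}E(\rho\,\cdot)$ preserve the energy and the sign of $\lambda$. We may therefore assume that the component in (P) is the interval $(0,1)$. By Lemma \ref{lem:pole}, $\mathrm{dist}(t,\pa D)\asymp\delta(t)$ for $t\in(0,1)$.

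Let $N$ be the kernel of $-\Delta-\kappa$ in $H$, and let $\Pi$ be the $L^2(D)$-orthogonal projection onto $N$. It is bounded from $L^1(D)$ to $L^\infty(D)$, and on $H$ it is also orthogonal for $\langle\cdot,\cdot\rangle$. By the Fredholm alternative,
\begin{equation}\label{eq:fred}
\|v\|\le C\big(\|(-\Delta-\kappa)v\|_*+\|\Pi v\|\big)\quad\text{for }v\in H.
\end{equation}
Each $z\in N$ is real analytic. Near the axis $z=\sum_kz_k(t)r^{2k}$, with $4(k+1)(k+2)z_{k+1}=-z_k''-\kappa z_k$. Since $D$ is connected, $z$ is determined by its restriction to $(0,1)$. By Lemma \ref{lem:pole} and interior estimates, these restrictions satisfy (N). So Section \ref{sec:chain} applies, and we keep its notation. From now on $n$ is large, and all estimates are uniform in $\zeta=(a,\sigma,z)\in\cB_n$.

\subsection{The approximate solution}
Put
\begin{equation}\label{eq:eps}
\eps=\frac{\kappa K_2}{3\alpha\beta K_1}\,n^{-3},\qquad q=\eps^{3/2},\qquad\eps_i=\eps p_i^{2/3}.
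\end{equation}
This is where $\lambda<0$ is needed. We shall often use
\[
q\asymp n^{-9/2},\qquad n\eps\asymp n^{-2},\qquad qn^3\asymp q/\eps\asymp n^{-3/2}.
\]
Unless stated otherwise, $i$ and $j$ run from $1$ to $n$. Let $U_i=U_{\eps_i,\xi_i}$ and $f_i=r^4U_i^5$. Let $W_i\in H$ be the solution of
\[
(-\Delta-\kappa)W_i=f_i-\Pi f_i,\qquad\Pi W_i=0 .
\]
Note that $\int_{\R^5}f_i=K_1qp_i$, and so $|\Pi f_i|_\infty\le Cq$. The approximate solution is
\[
W=\sum_is_iW_i+\alpha qn^{5/2}z,\qquad\text{and we put }V_i=W-s_iU_i .
\]
Fix $\ell=c/n$, with $c$ independent of $\zeta$, such that the balls $B(\xi_i,4\ell)$ are disjoint and contained in $D$. Set
\[
B_i=B(\xi_i,\ell),\qquad d_i=\eps+|y-\xi_i|,\qquad D_i=\{y\in D:|y-\xi_i|\le|y-\xi_j|\text{ for all }j\}.
\]
Then $2B_i:=B(\xi_i,2\ell)\subset D_i$, and $|y-\xi_j|\ge c|i-j|/n$ on $D_i$. Formula \eqref{eq:g}, with $y$ in place of $t$, defines $g_i$ on $2B_i$. On $B_i$ we have $|\nabla^lg_i|\le Cn^l$ for $l\le2$.

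Let $\Gamma_i$ be the solution of $-\Delta\Gamma_i=\kappa U_i$ in $\R^5$ which vanishes at infinity. It is even in $t-\xi_i$. Let $h_i$ be the harmonic function in $D$ with $U_i-h_i\in H$. By the maximum principle $0\le h_i\le\min\{U_i,\max_{\pa D}U_i\}$. Hence
\begin{equation}\label{eq:point}
U_i\le Cqd_i^{-3},\qquad h_i\le Cq(\delta_i+|y-\xi_i|)^{-3},\qquad|\nabla^l\Gamma_i|\le Cqd_i^{-1-l}\quad(l=0,1).
\end{equation}

\begin{Lem}\label{lem:V}
a) $|V_i|+\sum_{j\ne i}U_j\le Cn^{-3/2}$ on $D_i$.

b) There are numbers $e_i=e_{i,n}$, independent of $\zeta$, with $\sum_i\sqrt{m_i}\,e_i\to0$ as $n\to\infty$, such that on $B_i$
\[
V_i=s_i\Gamma_i+\alpha qn^3(g_i+\vartheta_i),\qquad|\vartheta_i|+n^{-1}|\nabla\vartheta_i|\le e_i .
\]
\end{Lem}

\begin{proof}
Write $W_j=U_j-h_j+\Gamma_j+\tau_j$. Then
\begin{equation}\label{eq:tau}
(-\Delta-\kappa)\tau_j=-\kappa h_j+\kappa\Gamma_j-\Pi f_j\ \text{ in }D,\qquad\tau_j=-\Gamma_j\ \text{ on }\pa D.
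\end{equation}
Let $\tau'$ solve $-\Delta\tau'=-\kappa h_j$ with the same boundary values. By \eqref{eq:point}, these boundary values and the Newtonian potential of $h_j$ are $O(q/\delta_j)$. So $|\tau'|\le Cq/\delta_j$. The function $\tau''=\tau_j-\tau'\in H$ satisfies
\[
(-\Delta-\kappa)\tau''=\kappa\tau'+\kappa\Gamma_j-\Pi f_j,\qquad\Pi\tau''=-\Pi(U_j-h_j+\Gamma_j+\tau').
\]
Both right-hand sides are $O(q/\delta_j)$ in $L^3(D)$. By \eqref{eq:fred} and \cite[Theorem 8.15]{GT}, $|\tau''|\le Cq/\delta_j$. Therefore
\begin{equation}\label{eq:sumtau}
\sum_j|\tau_j|\le Cqn\log n\quad\text{in }D.
\end{equation}
Also, by \eqref{eq:point},
\begin{equation}\label{eq:sumh}
\sum_{j\ne i}U_j+\sum_j(h_j+\Gamma_j)\le Cqn^3\quad\text{on }D_i .
\end{equation}
These two estimates give a).

For b) we write $\alpha qn^3\vartheta_i=\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{gather*}
\Sigma_1=\sum_{j\ne i}s_j\Big(U_j-\frac{\alpha qp_j}{|y-\xi_j|^3}+\Gamma_j\Big),\qquad\Sigma_2=\sum_js_j\tau_j,\\
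\Sigma_3=-\sum_js_jh_j-\sum_{j\in\Z\setminus[1,n]}\frac{\alpha qs_jp_j}{|y-\xi_j|^3}.
\end{gather*}
Lemma \ref{lem:U} a) and \eqref{eq:point} give $|\Sigma_1|+n^{-1}|\nabla\Sigma_1|\le Cqn\log n$ on $B_i$. By \eqref{eq:tau}--\eqref{eq:sumh}, $|\Delta\Sigma_2|\le Cqn^3$ on $2B_i$. Together with \eqref{eq:sumtau} and the interior gradient estimate, this shows that $\Sigma_2$ satisfies the same bound as $\Sigma_1$.

The function $\Sigma_3$ is harmonic in $2B_i$, so it suffices to bound it there. The indices $1-j$ and $2n+1-j$ correspond to the points $-\xi_j$ and $2-\xi_j$, both with weight $-s_jp_j$. The indices outside $[1-n,2n]$ contribute $O(qn)$ in total. Thus $|\Sigma_3|\le\sum_j|k_j|+Cqn$, where
\[
k_j=h_j-\alpha qp_j\big(|y+\xi_j|^{-3}+|y-(2-\xi_j)|^{-3}\big).
\]
Let $e_{ij}=(qn^3)^{-1}\sup_{\zeta}\sup_{2B_i}|k_j|$. On $2B_i$ each of the quantities $\delta_j+|y-\xi_j|$, $|y+\xi_j|$ and $|y-(2-\xi_j)|$ is at least $c(\delta_i+\delta_j)$. Hence
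\begin{equation}\label{eq:dom}
e_{ij}\le C(m_i+m_j)^{-3}.
\end{equation}

We claim that $e_{ij}\to0$ if $n\to\infty$ with $m_j$ fixed. The two poles are treated alike, so let $j$ be fixed; then $\xi_j\asymp1/n$. Since the pole $0$ is regular,
\[
\sup_{y\in\pa D}\frac{|t|\,\xi}{|y|^2+\xi^2}\to0\quad\text{as }\xi\to0^+ .
\]
As $|y\pm\xi_j|^2=|y|^2+\xi_j^2\pm2t\xi_j$, Lemma \ref{lem:U} a) gives $U_j=(1+o(1))\alpha qp_j|y+\xi_j|^{-3}$ uniformly on $\pa D$. Since $-\xi_j\notin\overline D$, the maximum principle gives the same formula for $h_j$, uniformly in $D$. The remaining term of $k_j$ is $O(q)$ on $2B_i$. This proves the claim.

The series $\sum_{m,m'\ge1}\sqrt m\,(m+m')^{-3}$ converges. By \eqref{eq:dom} and dominated convergence, $\sum_{i,j}\sqrt{m_i}\,e_{ij}\to0$. So b) holds with $e_i=C\big(n^{-2}\log n+\sum_je_{ij}\big)$.
\end{proof}

For $\phi\in H$ we have
\begin{equation}\label{eq:I'}
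I'(W+\phi)=L\phi-R-\cS(\phi)-\sum_js_j\Pi f_j,
\end{equation}
where
\begin{gather*}
L=-\Delta-\kappa-5r^4W^4,\qquad R=r^4W^5-\sum_js_jf_j,\\
\cS(\phi)=r^4\big((W+\phi)^5-W^5-5W^4\phi\big).
\end{gather*}

\begin{Lem}\label{lem:err}
a) $r^6|W^4-U_i^4|\le Cn^{-6}$ on $D_i$. Moreover $r^6W^4\le C$ in $D$, and $r^6W^4\le Cn^{-6}$ outside $\bigcup_iB(\xi_i,n^{-2})$.

b) $\|R\|_*\le Cn^{-11/2}$ and $|r^5W^4|_2\le Cn^{-4}$.

c) $\|\cS(\phi_1)-\cS(\phi_2)\|_*\le C(\|\phi_1\|+\|\phi_2\|)\|\phi_1-\phi_2\|$ if $\|\phi_1\|,\|\phi_2\|\le1$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:V} a), on $D_i$ we have
\[
|W^4-U_i^4|\le C(n^{-3/2}U_i^3+n^{-6}),\qquad|R|\le C(n^{-3/2}r^4U_i^4+n^{-15/2}).
\]
By \eqref{eq:point}, $r^6U_i^3\le Cq$ and $r^6U_i^4\le C(\eps/d_i)^6$. This gives a). By scaling, $|r^5U_i^4|_2\le Cq$. Summing squares over the cells $D_i$ and using \eqref{eq:dual}, we get b). Finally, $r^4|W|^3\le Cr^{-1/2}$ by a). So with $\psi=|\phi_1|+|\phi_2|$,
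\[
|\cS(\phi_1)-\cS(\phi_2)|\le C(r^{-1/2}\psi+r^4\psi^4)|\phi_1-\phi_2| ,
\]
and c) follows from H\"older's inequality and \eqref{eq:ineq}.
\end{proof}

\subsection{The finite-dimensional reduction}
Let $Z_i^0=\eps_i\pa_{\eps_i}U_i$ and $Z_i^1=\eps_i\pa_{\xi_i}U_i$. These functions are respectively even and odd in $t-\xi_i$, and they span the kernel of $L_i=-\Delta-5r^4U_i^4$ in $\cD$. By Lemma \ref{lem:U} b), the Fredholm alternative and scale invariance,
\begin{equation}\label{eq:nondeg}
\|v\|\le C\big(\|L_iv\|_{\cD^*}+|\langle v,Z_i^0\rangle|+|\langle v,Z_i^1\rangle|\big)\quad\text{for }v\in\cD.
\end{equation}
Put $\eta_i=\eta((\cdot-\xi_i)/\ell)$ and $Y_i^k=\eta_iZ_i^k$ for $k=0,1$. Since $|\nabla^lZ_i^k|\le Cq\eps^kd_i^{-3-k-l}$,
\begin{equation}\label{eq:Y}
\|Y_i^k-Z_i^k\|\le Cn^{-3-2k},\qquad|rY_i^k|_2\le Cn^{-5},\qquad|Y_i^k|_1\le Cn^{-13/2-2k}.
\end{equation}
Now $LY_i^k=L_i(Y_i^k-Z_i^k)-\kappa Y_i^k-5r^4(W^4-U_i^4)Y_i^k$, and $L\hat z=-5r^4W^4\hat z$ for $\hat z\in N$. Thus \eqref{eq:dual}, \eqref{eq:Y} and Lemma \ref{lem:err} give
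\begin{equation}\label{eq:LY}
\|LY_i^k\|_*\le Cn^{-3-2k},\qquad\|L\hat z\|_*\le Cn^{-4}\|\hat z\| .
\end{equation}
Let $\cT\subset H$ be spanned by $N$ and all the $Y_i^k$. The $Y_i^k$ are mutually orthogonal, $\|Y_i^k\|\asymp1$, and $|\langle\hat z,Y_i^k\rangle|=\kappa|\int\hat zY_i^k|\le Cn^{-13/2}\|\hat z\|$. Hence $\|\hat z+\sum c_i^kY_i^k\|^2\asymp\|\hat z\|^2+\sum|c_i^k|^2$, and
\begin{equation}\label{eq:LT}
\|L\psi\|_*\le Cn^{-5/2}\|\psi\|\quad\text{for }\psi\in\cT.
\end{equation}

\begin{Lem}\label{lem:lin}
$\|\phi\|\le C\|L\phi\|_*$ for every $\phi\in H$ orthogonal to $\cT$.
\end{Lem}

\begin{proof}
Let $\chi_i$ equal $1$ on $B(\xi_i,n^{-2})$, vanish outside $B_i$, and be affine in $\log|y-\xi_i|$ in between. Then $|\nabla\chi_i|\le C/(r\log n)$. For $\psi_i\in\cD$ we have
\begin{multline*}
\big(L_i(\chi_i\phi)\big)(\psi_i)-(L\phi)(\chi_i\psi_i)\\
=\int\nabla\chi_i\cdot(\phi\nabla\psi_i-\psi_i\nabla\phi)\,dy+\int\big(\kappa+5r^4(W^4-U_i^4)\big)\chi_i\phi\psi_i\,dy .
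\end{multline*}
On $B_i$ the coefficient in the last integral is $O(n^{-2}r^{-2})$. By Hardy's inequality, the right-hand side is bounded in absolute value by
\[
\frac{C}{\log n}\,\|\psi_i\|\Big(\int_{B_i}\big(|\nabla\phi|^2+r^{-2}\phi^2\big)\,dy\Big)^{1/2}.
\]
The balls $B_i$ are disjoint, so $\|\sum\chi_i\psi_i\|^2\le C\sum\|\psi_i\|^2$. We sum over $i$ and take the supremum over all $(\psi_i)$ with $\sum\|\psi_i\|^2\le1$. This gives
\[
\Big(\sum_i\|L_i(\chi_i\phi)\|_{\cD^*}^2\Big)^{1/2}\le C\|L\phi\|_*+\frac{C}{\log n}\|\phi\| .
\]
Since $\phi\perp Y_i^k$, and $r^6U_i^4\le Cn^{-6}$ where $\chi_i\neq1$,
\[
\langle\chi_i\phi,Z_i^k\rangle=\langle\phi,Z_i^k-Y_i^k\rangle-5\int r^4U_i^4Z_i^k(1-\chi_i)\phi\,dy=O(n^{-3})\|\phi\| .
\]
Let $\chi=\sum\chi_i$. Applying \eqref{eq:nondeg} to each $\chi_i\phi$ and summing squares, we get
\[
\|\chi\phi\|\le C\|L\phi\|_*+o(1)\|\phi\|.
\]
Finally $\Pi\phi=0$, so \eqref{eq:fred}, \eqref{eq:dual} and Lemma \ref{lem:err} a) yield
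\[
\|\phi\|\le C\|L\phi\|_*+C|r^5W^4\phi|_2\le C\|L\phi\|_*+C\|\chi\phi\|+Cn^{-6}\|\phi\| .
\]
The last two inequalities prove the lemma.
\end{proof}

\begin{Lem}\label{lem:phi}
There is a continuous map $\cB_n\ni\zeta\mapsto\phi\in H$ such that $\|\phi\|\le Cn^{-11/2}$ and $I'(W+\phi)$ vanishes on $\cT^\perp$.
\end{Lem}

\begin{proof}
Identify $H^*$ with $H$, and let $P$ be the orthogonal projection onto $\cT^\perp$. Since $L$ is self-adjoint, \eqref{eq:LT} gives $\|(1-P)L\|=o(1)$. By Lemma \ref{lem:lin}, the self-adjoint operator $\widetilde L=PLP+1-P$ is bounded below uniformly in $n$. So it has a uniformly bounded inverse. The last term of \eqref{eq:I'} vanishes on $\cT^\perp$. It therefore suffices to solve
\[
\phi=\widetilde L^{-1}P\big(R+\cS(\phi)\big).
\]
By Lemma \ref{lem:err}, the right-hand side is a uniform contraction of a ball of radius $Cn^{-11/2}$ in $H$. Since $P$, $L$, $R$ and $\cS$ depend continuously on $\zeta$, so does the fixed point.
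\end{proof}

\subsection{The reduced equations}
Let $u=W+\phi$ and $\Lambda=\alpha K_1q^2n^3\asymp n^{-6}$. By \eqref{eq:eps},
\begin{equation}\label{eq:balance}
\kappa K_2\eps^2=3\beta\Lambda .
\end{equation}

\begin{Lem}\label{lem:red}
For $1\le i\le n$ and $\hat z\in N$,
\begin{align*}
I'(u)(s_iY_i^0)&=\tfrac32\Lambda p_i\big(\pa_{a_i}F+O(e_i+n^{-2})\big),\\
I'(u)(s_iY_i^1)&=\Lambda n\eps_i\big(\pa_{\sigma_i}F+O(e_i+n^{-2})\big),\\
I'(u)(\hat z)&=K_1qn^{1/2}\big(\pa_zF(\hat z)+O(n^{-3/2})\|\hat z\|\big).
\end{align*}
\end{Lem}

\begin{proof}
By \eqref{eq:I'}, \eqref{eq:Y}, \eqref{eq:LY} and Lemma \ref{lem:phi},
\[
\Big|I'(u)(Y_i^k)+\int RY_i^k\,dy\Big|\le C\big(\|LY_i^k\|_*\|\phi\|+\|\phi\|^2+nq|Y_i^k|_1\big)\le Cn^{-17/2-2k}.
\]
By Lemma \ref{lem:V} a), on $B_i$ we have $R=5r^4U_i^4V_i+O(n^{-3}r^4U_i^3+n^{-15/2})$. Since $\int r^4U_i^3|Y_i^k|\le C\eps^3$, the remainder contributes $O(n^{-12})$. Writing $\omega_i^k=5r^4U_i^4Z_i^k$, we obtain
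\begin{equation}\label{eq:proj}
I'(u)(Y_i^k)=-\int\eta_i\omega_i^kV_i\,dy+O(n^{-17/2-2k}).
\end{equation}

Observe that $\omega_i^0=\eps_i\pa_{\eps_i}f_i$ and $\omega_i^1=-\eps_i\pa_tf_i$. Also $f_i+|\omega_i^k|\le Cq\eps^6d_i^{-11}$. Hence
\begin{gather*}
\int\omega_i^0\,dy=\tfrac32K_1qp_i,\qquad\int\omega_i^1\,(t-\xi_i)\,dy=K_1qp_i\eps_i,\\
\int(f_i+|\omega_i^k|)\,d_i^l\,dy\le Cq\eps^l\quad(l=0,1,2).
\end{gather*}
The part of the last integral over $\{\eta_i\ne1\}$ is at most $Cq\eps^l(n\eps)^{6-l}$. Moreover $\int\eta_i\omega_i^1=0$ by parity. Taylor expansion of $g_i$ at $\xi_i$ and the bound on $\vartheta_i$ now give
\begin{align*}
\int\eta_i\omega_i^0(g_i+\vartheta_i)\,dy&=\tfrac32K_1qp_i\big(g_i(\xi_i)+O(e_i+n\eps)\big),\\
\int\eta_i\omega_i^1(g_i+\vartheta_i)\,dy&=K_1qp_i\,n\eps_i\big(n^{-1}\pa_tg_i(\xi_i)+O(e_i+n\eps)\big).
\end{align*}
Again by parity, $\int\eta_i\omega_i^1\Gamma_i=0$. Since $\omega_i^0=-\Delta Z_i^0$ and $\int U_i^2=K_2\eps_i^2$, we get from \eqref{eq:balance}
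\[
\int\omega_i^0\Gamma_i\,dy=\kappa\int Z_i^0U_i\,dy=\kappa K_2\eps_i^2=3\beta\Lambda p_i^{4/3}.
\]
Inserting $\eta_i$ changes this integral by $O(q^2n(n\eps)^6)=O(n^{-20})$.

We substitute Lemma \ref{lem:V} b) into \eqref{eq:proj}. Since $\Lambda\asymp n^{-6}$ and $\Lambda n\eps_i\asymp n^{-8}$, the result is
\begin{align*}
I'(u)(s_iY_i^0)&=\tfrac32\Lambda p_i\big(-s_ig_i(\xi_i)-2\beta p_i^{1/3}+O(e_i+n^{-2})\big),\\
I'(u)(s_iY_i^1)&=\Lambda n\eps_i\big(-n^{-1}s_ip_i\,\pa_tg_i(\xi_i)+O(e_i+n^{-2})\big).
\end{align*}
In view of \eqref{eq:dF}, these are the first two formulas.

Finally let $\|\hat z\|=1$. We have $|\hat z|\le C$ in $D$ and $|\nabla\hat z|\le Cn$ on each $B_j$. Hence $\int_Df_j\hat z=K_1qp_j\hat z(\xi_j)+O(qn\eps)$. By \eqref{eq:I'},
\[
I'(u)(\hat z)=-\sum_js_j\int_Df_j\hat z\,dy+O(n^{-11/2})=-K_1q\sum_js_jp_j\hat z(\xi_j)+O(n^{-11/2}).
\]
As $qn^{1/2}\asymp n^{-4}$, this is the third formula.
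\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Define a continuous map $\Phi_n:\cB_n\to\cP_n$ by
\[
\langle\Phi_n(\zeta),\hat\zeta\rangle=I'(u)\Big(\sum_is_i\Big(\frac{2\hat a_i}{3\Lambda p_i}Y_i^0+\frac{\hat\sigma_i}{\Lambda n\eps_i}Y_i^1\Big)+\frac{\hat z}{K_1qn^{1/2}}\Big)
\]
for $\hat\zeta=(\hat a,\hat\sigma,\hat z)\in\cP_n$. By Lemma \ref{lem:red}, \eqref{eq:coord} and Lemma \ref{lem:V} b),
\[
\sup_{\cB_n}|\Phi_n-F'|\le C\sum_i\sqrt{m_i}\,(e_i+n^{-2})+Cn^{-3/2}\to0 .
\]
By Theorem \ref{th:zero}, $\Phi_n$ has a zero for every large $n$. At this zero $I'(u)$ vanishes on $\cT$, and by Lemma \ref{lem:phi} it vanishes on $\cT^\perp$. So $u$ solves \eqref{eq:scalar}, and the corresponding field $E_n\in X^{cyl}$ solves \eqref{eq:main}.

It remains to identify the profile and the energy. We have $\|(1-\eta_i)U_i\|\le Cn^{-3}$ and
\[
(-\Delta-\kappa)(W_i-\eta_iU_i)=-\Delta\big((1-\eta_i)U_i\big)+\kappa\eta_iU_i-\Pi f_i .
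\]
The right-hand side is $O(n^{-3})$ in $H^*$, and $\|\Pi(\eta_iU_i)\|\le Cq$. By \eqref{eq:fred}, $\|W_i-\eta_iU_i\|\le Cn^{-3}$. Since $qn^{5/2}\asymp n^{-2}$, it follows that
\[
\Big\|u-\sum_is_i\eta_iU_i\Big\|+\Big\|u-\sum_is_iU_i\Big\|\le Cn^{-2}.
\]
This is the asserted description of $E_n$. The functions $\eta_iU_i$ have disjoint supports, so $[\sum s_i\eta_iU_i]^6=nK_0+o(1)$. By \eqref{eq:ineq}, $[u]^6$ differs from this by $O(n^{5/6}n^{-2})$. Therefore
\[
J_\lambda(E_n)=\frac1{3\pi}[u]^6=n\,c_\infty+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The tangent plane at a pole is $G$-invariant, hence horizontal. So every pole is regular. If $\overline\Om$ meets the axis, then so does $\Om$ by Lemma \ref{lem:pole}. In this case (P) holds, and Theorems \ref{th:ground} and \ref{th:main} apply.

Otherwise $r$ is bounded away from $0$ on $\Om$. Then $H$ is the space $H_0^1$ of a bounded planar domain, with an equivalent norm, and it embeds compactly in $L^6$. Thus the even functional $I$ satisfies the Palais-Smale condition on its Nehari-Pankov manifold at every level. By the abstract theorem of \cite{BM1}, recalled in \cite[Section 3]{M}, the infimum on this manifold is attained by a critical point, and there is an unbounded sequence of critical values.
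\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW} W. Ao, M. Musso, J. Wei, {\em On spikes concentrating on line-segments to a semilinear Neumann problem}, J. Differential Equations 251 (2011), 881--901.

\bibitem{BDP} T. Bartsch, T. D'Aprile, A. Pistoia, {\em Multi-bubble nodal solutions for slightly subcritical elliptic problems in domains with symmetries}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 1027--1047.

\bibitem{BM1} T. Bartsch, J. Mederski, {\em Ground and bound state solutions of semilinear time-harmonic Maxwell equations in a bounded domain}, Arch. Ration. Mech. Anal. 215 (2015), 283--306.

\bibitem{BM2} T. Bartsch, J. Mederski, {\em Nonlinear time-harmonic Maxwell equations in an anisotropic bounded medium}, J. Funct. Anal. 272 (2017), 4304--4333.

\bibitem{BN} H. Brezis, L. Nirenberg, {\em Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

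\bibitem{CFP} A. Capozzi, D. Fortunato, G. Palmieri, {\em An existence result for nonlinear elliptic problems involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 463--470.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, {\em Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem{DS} G. Devillanova, S. Solimini, {\em Concentration estimates and multiple solutions to elliptic problems at critical growth}, Adv. Differential Equations 7 (2002), 1257--1280.

\bibitem{EL} M. J. Esteban, P.-L. Lions, {\em Stationary solutions of nonlinear Schr\"odinger equations with an external magnetic field}, in: Partial Differential Equations and the Calculus of Variations, Vol. I, Birkh\"auser, 1989, 401--449.

\bibitem{FJ} D. Fortunato, E. Jannelli, {\em Infinitely many solutions for some nonlinear elliptic problems in symmetrical domains}, Proc. Roy. Soc. Edinburgh Sect. A 105 (1987), 205--213.

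\bibitem{GMS} M. Gaczkowski, J. Mederski, J. Schino, {\em Multiple solutions to cylindrically symmetric curl-curl problems and related Schr\"odinger equations with singular potentials}, SIAM J. Math. Anal. 55 (2023), 4425--4444.

\bibitem{GS} D. Ganguly, K. Sandeep, {\em Nondegeneracy of positive solutions of semilinear elliptic problems in the hyperbolic space}, Commun. Contemp. Math. 17 (2015), 1450019.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{K} M. K. Kwong, {\em Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Ration. Mech. Anal. 105 (1989), 243--266.

\bibitem{LWWY} Y. Liu, J. Wang, X. Wang, W. Yang, {\em Domain dependence of Sobolev-curl constants and structure of critical curl-curl solutions}, arXiv:2610.14529.

\bibitem{MaS} G. Mancini, K. Sandeep, {\em On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 635--671.

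\bibitem{M} J. Mederski, {\em The Brezis-Nirenberg problem for the curl-curl operator}, J. Funct. Anal. 274 (2018), 1345--1380; arXiv:1609.03989.

\bibitem{M26} J. Mederski, {\em Critical curl extremals and the hyperbolic plane}, arXiv:2610.41804.

\bibitem{MS} J. Mederski, A. Szulkin, {\em A Sobolev-type inequality for the curl operator and ground states for the curl-curl equation with critical Sobolev exponent}, Arch. Ration. Mech. Anal. 241 (2021), 1815--1842.

\bibitem{Ni} W.-M. Ni, {\em On the existence of global vortex rings}, J. Analyse Math. 37 (1980), 208--247.

\bibitem{PRV} A. Pistoia, G. M. Rago, G. Vaira, {\em Sign-changing multi-bubble solutions for the Brezis-Nirenberg problem in four dimensions}, arXiv:2608.21239.

\bibitem{SW} A. Szulkin, T. Weth, {\em Ground state solutions for some indefinite variational problems}, J. Funct. Anal. 257 (2009), 3802--3822.

\bibitem{WY} J. Wei, S. Yan, {\em Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$}, J. Funct. Anal. 258 (2010), 3048--3081.

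\end{thebibliography}
\end{document}
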